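\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title[Chaos and tameness on the hyperspace]
{Chaos and Tameness on the Hyperspace of a Homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary homeomorphism $f$ of a compact metric space $X$, we determine when the induced map $2^f$ on the hyperspace is Li-Yorke chaotic, when it is tame, and when it is null. We first prove that $2^f$ has a Cantor scrambled set unless $f$ is an at most two-to-one extension of an equicontinuous system satisfying an explicit symmetry condition. In the exceptional case $2^f$ has no Li-Yorke pair at all. Then we show that $2^f$ is tame if and only if it is null, if and only if $f$ is such an extension of Sturmian type. This answers questions of Hauser and Liu. As a consequence, if $f$ is distal or $X$ is locally connected, then $2^f$ is either equicontinuous or both Li-Yorke chaotic and non-tame. The infinite minimal subshifts with a tame hyperspace are exactly those obtained by cutting a rotation of finitely many circles along finitely many orbits.
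\end{abstract}
\maketitle

\section{\bf Introduction}

A homeomorphism $f$ of a compact metric space $X$ moves closed sets as well as points, and the resulting map $2^f$ of the hyperspace $2^X$ can be much more complicated than $f$. Since the work of Bauer and Sigmund \cite{BS}, a basic problem has been to read the dynamics of $2^f$ from that of $f$. For some properties this has been done. The map $2^f$ is equicontinuous if and only if $f$ is \cite{BS}. It is transitive if and only if $f$ is weakly mixing \cite{Banks}. It is distal if and only if $f$ is equicontinuous \cite{AAN,LOYZ}.

For Li-Yorke chaos, as far as we know, only examples and special classes have been treated. Guirao, Kwietniak, Lampart, Oprocha and Peris \cite{GKLOP} showed that $2^f$ may be chaotic when $f$ has no Li-Yorke pair. Naghmouchi \cite[Theorem 6.2]{Nag} recently proved that, for a pointwise periodic homeomorphism, $2^f$ is either equicontinuous or Li-Yorke chaotic. This dichotomy is our starting point. Tameness and nullness of $2^f$ are also poorly understood, and Hauser and Liu \cite[Figure 3]{HL} list the following questions as open.
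\begin{itemize}
\item[(Q1)] If $2^f$ is tame, must it be null?
\item[(Q2)] If $2^f$ has zero entropy, must it be tame?
\item[(Q3)] If $f$ is minimal and null (or tame), must $2^f$ be null (or tame)?
\end{itemize}

We characterize all three properties of $2^f$, with no assumption on the homeomorphism $f$. The answers involve two classes of at most two-to-one extensions of equicontinuous systems, the \emph{odd} ones and the \emph{linear} ones, defined at the end of this section.
\begin{itemize}
\item If $f$ is an odd extension, then $2^f$ has no Li-Yorke pair. In every other case $2^f$ has a Cantor scrambled set (Theorem \ref{thmLY}).
\item If $f$ is a linear extension, then $2^f$ is null. In every other case $2^f$ is not even tame (Theorem \ref{thmtame}).
\end{itemize}
Thus one Li-Yorke pair forces chaos on a hyperspace, and tameness forces nullness. Both implications hold for interval maps \cite{KS,GY}, and both fail for general systems \cite{BDM,KL}. The dichotomy of \cite{Nag} extends to all distal homeomorphisms and to all homeomorphisms of locally connected compacta, in particular of compact manifolds. It does not extend to all homeomorphisms: Sturmian and paperfolding subshifts are exceptions. The answers to (Q1), (Q2) and (Q3) are yes, no and no.

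Some of our tools are borrowed. The idea of producing a scrambled set by adding points to a recurrent closed set comes from the proof of \cite[Theorem 6.2]{Nag}. The sets $H(z)$ of Section 3 come from the theory of the circle operation and the $\tau$-topology \cite{Aus,Gla}. The use of differences of return times goes back to the study of almost automorphic points \cite[Chapter 9]{Fur}. We also note that Hauser and Liu announce joint work with Cortez showing that Sturmian hyperspaces are diam-mean equicontinuous \cite{HL}.

\medskip

The plan is the following. The rest of this section fixes the terminology. Section 2 gives criteria for chaos and for non-tameness of $2^f$. In Section 3 we show that $2^f$ has both properties unless $f$ is an at most two-to-one extension of an equicontinuous system. Sections 4 and 5 contain the two characterizations. Section 6 treats minimal subshifts and gives examples.

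\medskip

Throughout, $f$ is a homeomorphism of a compact metric space $(X,d)$, and $B(x,\eps)$ is an open ball. The hyperspace $2^X$ consists of the nonempty closed subsets of $X$, with the Hausdorff metric $d_H$, and $2^f(A)=f(A)$. Convergence of sets always refers to $d_H$.

A pair $(x,y)$ is \emph{proximal} if $\liminf_{n\to+\infty}d(f^nx,f^ny)=0$, and \emph{asymptotic} if this distance tends to $0$. It is a \emph{Li-Yorke pair} if it is proximal and not asymptotic. A set is \emph{scrambled} if any two of its distinct points form a Li-Yorke pair, and a system with an uncountable scrambled set is \emph{Li-Yorke chaotic}. We call $f$ \emph{distal} if no two distinct points are proximal, and \emph{equicontinuous} if the family $\{f^n:n\in\Z\}$ is equicontinuous. A point is \emph{almost periodic} if its orbit closure is minimal.

\medskip

\emph{Tame and null systems.} A system is \emph{null} if its topological sequence entropy vanishes along every sequence. It is \emph{tame} if its enveloping semigroup has at most the cardinality of the continuum. A set $I\subset\Z$ is an \emph{independence set} for a pair of sets $(U_0,U_1)$ if $\bigcap_{n\in J}f^{-n}U_{\omega(n)}\neq\emptyset$ for all nonempty finite $J\subset I$ and all $\omega:J\to\{0,1\}$. We only use the following results of Kerr and Li \cite[Propositions 5.4 and 6.4]{KL}. A system is tame if and only if no two disjoint closed sets have an infinite independence set. It fails to be null if and only if there are two distinct points, any two neighborhoods of which have arbitrarily large finite independence sets. In particular, null systems are tame.

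\medskip

\emph{Ultrafilters.} The semigroup $\beta\Z$ acts on every compact system by $px=p\text{-}\lim_n f^nx$, and $(pq)x=p(qx)$. Its action on $2^X$ is written $p\circ A$. It preserves inclusions, and $px\in p\circ A$ for $x\in A$. We put $X_p=\{x:px=x\}$, and we denote by $\bar p$ the image of $p$ under $n\mapsto -n$. The set $\N^*$ of free ultrafilters containing $\N$ is a closed left ideal. We fix a minimal left ideal $L\subset\N^*$ and an idempotent $u\in L$. The following facts are standard \cite{Aus,Gla}.
\begin{itemize}
\item The set $uL$ is a group with identity $u$.
\item If $p\in L\cup\bar L$, then $px$ is almost periodic for every $x$.
\item An almost periodic point is fixed by an idempotent of $L$ and by an idempotent of $\bar L$. A forward recurrent point is fixed by an idempotent of $\N^*$.
\item An idempotent of $\N^*$ contains $N\N$ for every $N\geq1$. Hence it fixes all periodic points.
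\end{itemize}

\medskip

\emph{Odd and linear extensions.} Let $(Z,g)$ be an equicontinuous system, with a $g$-invariant metric. The uniform closure $G$ of $\{g^n:n\in\Z\}$ is a compact metrizable abelian group. We write it additively and denote its element $g^n$ by $[n]$. A sequence of integers $(n_k)$ is \emph{small} if $[n_k]\to0$. A \emph{local character} of $G$ is a function
$$\chi(t)=a_1\langle\xi_1(t)\rangle+\dots+a_e\langle\xi_e(t)\rangle .$$
Here $a_i\in\R$, each $\xi_i:G\to\T=\R/\Z$ is a continuous homomorphism, and $\langle\tau\rangle$ is the representative of $\tau$ in $[-\frac12,\frac12)$. Near $0$ such a function is additive.

A \emph{split extension} is a factor map $\pi:(X,f)\to(Z,g)$ onto an equicontinuous system, all of whose fibers have at most two points. A fiber with two points is called a \emph{cut}.
\begin{itemize}
\item The extension is \emph{odd} if the following holds. Whenever cuts $F_k$ and $F_k'$ converge to a cut $F$, $x_k\in F_k$, $y_k\in F_k'$, and $(n_k)$ is a small sequence of nonzero integers, we have
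$$\{f^{n_k}x_k,\ f^{-n_k}y_k\}\longrightarrow F .$$
\item The extension is \emph{linear} if every cut has a labelling $\{b^+,b^-\}$ and a local character $\chi$ such that, for every small sequence $(n_k)$ and for either choice of sign,
$$x_k\to b^{\pm}\ \text{ and }\ \pm\chi([n_k])\geq0\ \text{ for all }k\quad\Longrightarrow\quad f^{n_k}x_k\to b^{\pm}.$$
\end{itemize}
Oddness says that an almost period and its negative push a cut to opposite sides. Linearity says that the side is given by the sign of a linear form, as for a circle rotation cut along an orbit. If $f$ is equicontinuous, then the identity map is both odd and linear.

We shall often use that fibers are upper semicontinuous: an open set containing $\pi^{-1}(z)$ contains $\pi^{-1}(z')$ for all $z'$ near $z$.

\section{\bf Scrambled sets and independence in $2^X$}

In this section we collect the constructions used later. Let $\delta>0$. A finite or infinite list of points $x_1,x_2,\dots$ is \emph{$\delta$-exposed} at the times $n_1,n_2,\dots$ if
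$$d(f^{n_k}x_k,f^{n_k}x_j)\geq\delta\qquad\text{whenever } j\neq k .$$

\begin{lem}\label{exposed}
\begin{itemize}
\item[(i)] If an infinite sequence is $\delta$-exposed at times $n_1<n_2<\cdots$, then $2^f$ is not tame.
\item[(ii)] If $2^f$ is not null, then for some $\delta>0$ there are $\delta$-exposed lists of every finite length.
\end{itemize}
\end{lem}

\begin{proof}
(i) Passing to a subsequence, we may assume that all the points $f^{n_k}x_k$ lie within $\delta/4$ of a point $b$. Put
$$\mathcal U_0=\{A:d(b,A)\geq\delta/2\},\qquad \mathcal U_1=\{A:d(b,A)\leq\delta/4\}.$$
If $A=\{x_j:j\in J\}$ with $J$ finite and nonempty, then $f^{n_k}A\in\mathcal U_1$ for $k\in J$, and $f^{n_k}A\in\mathcal U_0$ for $k\notin J$. So $\{n_k:k\geq1\}$ is an independence set for $(\mathcal U_0,\mathcal U_1)$.

(ii) Let $A\neq B$ be two points of $2^X$ given by the criterion of Kerr and Li. We may assume that there is $b\in A\setminus B$. Put $\delta=d(b,B)/3$. For every $N$, the neighborhoods $\{C:d(b,C)<\delta\}$ of $A$ and $\{C:d(b,C)>2\delta\}$ of $B$ have an independence set $\{n_1,\dots,n_N\}$. So for each $k$ there is $C_k\in2^X$ with $d(b,f^{n_k}C_k)<\delta$ and $d(b,f^{n_j}C_k)>2\delta$ for $j\neq k$. Choose $x_k\in C_k$ with $d(b,f^{n_k}x_k)<\delta$. The list $x_1,\dots,x_N$ is $\delta$-exposed.
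\end{proof}

\begin{lem}\label{toggle}
Let $A\in2^X$ and let $(y_k)$ converge to a point $y\in A$. Put
$$\rho_k(n)=d\bigl(f^ny_k,\ f^n(A\cup\{y_j:j\neq k\})\bigr).$$
Assume that
\begin{itemize}
\item[(a)] $\liminf_{n\to+\infty}\max_{j\leq k}d(f^ny_j,f^nA)=0$ for every $k$;
\item[(b)] $\limsup_{n\to+\infty}\sup_{k\in I}\rho_k(n)>0$ for every infinite $I\subset\N$.
\end{itemize}
Then $2^f$ has a Cantor scrambled set, whose elements have the form $A_I=A\cup\{y_k:k\in I\}$.
\end{lem}

\begin{proof}
We choose $k_1<k_2<\cdots$ and $m_1<m_2<\cdots$ by induction. Given $k_i$, use (a) to find $m_i$ with $d(f^{m_i}y_j,f^{m_i}A)<1/i$ for all $j\leq k_i$. Then take $k_{i+1}$ so large that $d(f^{m_i}y_j,f^{m_i}y)<1/i$ for all $j\geq k_{i+1}$. Let $K=\{k_1,k_2,\dots\}$. For every $I\subset K$ the set $A_I$ is closed and $d_H(f^{m_i}A_I,f^{m_i}A)\leq1/i$. Hence any two of these sets are proximal. If $I\setminus J$ is infinite, then (b) applied to $I\setminus J$ shows that $A_I$ and $A_J$ are not asymptotic.

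Identify $K$ with the set of finite binary words, and let $I(\omega)$ be the set of prefixes of $\omega\in\{0,1\}^{\N}$. The map $\omega\mapsto A_{I(\omega)}$ is continuous because $y_k\to y\in A$. By the above it is injective and its image is scrambled.
\end{proof}

Condition (b) holds if $\inf_k\rho_k(n_k)>0$ for some $n_k\to+\infty$. The next lemma obtains it from recurrence instead.

\begin{lem}\label{rigid}
Let $w\in\N^*$ and let $(z_k,y_k)\to(z,y)$, where all these points lie in $X_w$, the $y_k$ are pairwise distinct, and $y_k\neq z_k$. Assume that for every $k$ and every $\eps>0$ there are arbitrarily large $n$ for which one can find $z_1',\dots,z_k'\in X_w$ with
$$d(z_j',z_j)<\eps\quad\text{and}\quad d(f^nz_j',f^ny_j)<\eps\qquad(j\leq k).$$
Then $2^f$ has a Cantor scrambled set consisting of recurrent points.
\end{lem}

\begin{proof}
Put $A_0=\{z,y\}$. We construct finite sets $A_0\subset A_1\subset\dots\subset X_w$, increasing sequences of positive integers $(k_i)$, $(m_i)$, $(r_i)$, and closed balls $B_i$ of positive radius centered at $y_{k_i}$. With $S_i=A_i\cup\{y_{k_1},\dots,y_{k_i}\}$ we require that $z_{k_i}\in A_i$ and
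\begin{itemize}
\item[(1)] $S_i\cap B_j=\{y_{k_j}\}$ and $y_{k_j}\notin A_i$, for $j\leq i$;
\item[(2)] $d(f^{m_i}y_{k_j},f^{m_i}A_i)<1/i$ for $j\leq i$;
\item[(3)] $d(f^{r_l}x,x)<1/l$ for $x\in S_i$ and $l\leq i$.
\end{itemize}
Suppose that stage $i-1$ is complete. The open set
$$O=\{x:d(f^{r_l}x,x)<1/l\text{ for all }l<i\}\setminus(B_1\cup\dots\cup B_{i-1})$$
contains $A_{i-1}$, and in particular $z$ and $y$. Choose $k_i$ so large that $z_{k_i},y_{k_i}\in O$ and $y_{k_i}\notin S_{i-1}$. Choose $B_i$ disjoint from $S_{i-1}\cup\{z_{k_i}\}$. The points $z_{k_1},\dots,z_{k_i}$ lie in the open set $O\setminus B_i$. So the hypothesis gives $m_i$ and finitely many points of $X_w\cap(O\setminus B_i)$ whose addition to $A_{i-1}\cup\{z_{k_i}\}$ yields a set $A_i$ satisfying (2). Finally, the finite set $S_i$ is fixed pointwise by $w$, so we can choose $r_i$ satisfying (3).

Let $A$ be the closure of $\bigcup_iA_i$. By (3), $f^{r_l}$ tends to the identity uniformly on $A\cup\{y_{k_i}:i\geq1\}$. By (1), each $y_{k_j}$ is at a positive distance from $A\cup\{y_{k_i}:i\neq j\}$. These two facts give condition (b) of Lemma \ref{toggle} for the sequence $(y_{k_i})$, and (2) gives condition (a). The resulting sets $A_I$ are recurrent along $(r_l)$.
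\end{proof}

\begin{lem}\label{diff}
Let $x\in X$ and $\eps>0$. There are $0<n_1<n_2<\cdots$ such that $f^{-n_k}x\to\bar ux$ and, for all $j<k$,
$$d(f^{n_k-n_j}x,\bar uux)<\eps,\qquad d(f^{n_j-n_k}x,u\bar ux)<\eps .$$
\end{lem}

\begin{proof}
We require in addition that $d(f^{-n_k}x,\bar ux)<1/k$ and that
$$d(f^{-n_k}ux,\bar uux)<\eps,\qquad d(f^{n_k}\bar ux,u\bar ux)<\eps .$$
Suppose that $n_j$ has been chosen for $j<k$. Along $u$, the point $f^{n-n_j}x$ tends to $f^{-n_j}ux$, and $f^{n_j-n}x$ tends to $f^{n_j}\bar ux$. So each of the finitely many conditions on $n_k$ defines a set belonging to $u$, and we choose $n_k$ in their intersection.
\end{proof}

\section{\bf Reduction to split extensions}

Let us say that $f$ is \emph{wild} if $2^f$ has a Cantor scrambled set and is not tame. In this section we prove that every homeomorphism which is not wild is a split extension of an equicontinuous system.

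\begin{thm}\label{structure}
Suppose that $f$ is not wild. Then the following hold.
\begin{itemize}
\item[(i)] Every point of $X$ is almost periodic.
\item[(ii)] A pair $(a,b)$ is proximal if and only if $ua=ub$. This is a closed equivalence relation, and the quotient map $\pi:(X,f)\to(Z,g)$ is a split extension.
\item[(iii)] Let $z\in Z$, $t\in G$ and $x\in\pi^{-1}(tz)$. There is a sequence $m_i\to+\infty$ with $[m_i]\to t$ and $f^{m_i}(\pi^{-1}(z))\to\{x\}$. There is also such a sequence with $m_i\to-\infty$.
\end{itemize}
\end{thm}

The proof rests on the next four lemmas.

\begin{lem}\label{notap}
If some point $x$ is not almost periodic, then $f$ is wild.
\end{lem}

\begin{proof}
Let $M$ be the union of the orbit closures of $ux$ and $\bar ux$. These are minimal sets, so $2\delta:=d(x,M)>0$. Take $(n_k)$ from Lemma \ref{diff} with $\eps=\delta$, and put $y_k=f^{-n_k}x$. Then $y_k\to\bar ux\in M$. The point $f^{n_k}y_k=x$ is at distance at least $\delta$ from $f^{n_k}M=M$ and from $f^{n_k}y_j$ for $j\neq k$. So $(y_k)$ is $\delta$-exposed, and condition (b) of Lemma \ref{toggle} holds with $A=M$. Condition (a) holds because $uy_j=f^{-n_j}ux\in M$ for every $j$. We conclude by Lemmas \ref{exposed} and \ref{toggle}.
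\end{proof}

In the next two lemmas we assume that every point is almost periodic. The invariant set $X_u=uX$ then meets every minimal set, so it is dense in $X$. For $z\in X$ put
$$H(z)=\bigcap\{u\circ\overline U:\ U\text{ an open neighborhood of }z\}.$$
This set is closed, and $H(fz)=fH(z)$. A point $y$ lies in $H(z)$ if and only if $\{n:f^nU\cap V\neq\emptyset\}\in u$ for all neighborhoods $U$ of $z$ and $V$ of $y$. Let $D(z)$ be the set of all limits of sequences $f^{n_i}z_i$ with $z_i\to z$ and $n_i\in\Z$. Clearly $H(z)\subset D(z)$.

\begin{lem}\label{transfer}
Let $z_i\to z$ and $f^{n_i}z_i\to c$. Let $p\in\beta\Z$ be a cluster point of $(n_i)$, and let $q$ be the inverse of $upu$ in the group $uL$. Then $qc\in H(z)\cap X_u$. In particular, the orbit closure of every point of $D(z)$ meets $H(z)\cap X_u$.
\end{lem}

\begin{proof}
Let $U$ be an open neighborhood of $z$. Then $c\in p\circ\overline U$. Since $X_u\cap U$ is dense in $U$, we have $\overline U\subset u\circ\overline U$. Hence $c\in(pu)\circ\overline U$ and $qc\in(qpu)\circ\overline U$. But $qpu=q(upu)=u$. Finally $qc\in X_u$ because $uq=q$.
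\end{proof}

\begin{lem}\label{Hwild}
If there are distinct points $z,y\in X_u$ with $y\in H(z)$, then $f$ is wild.
\end{lem}

\begin{proof}
\emph{Step 1: $2^f$ is not tame.} Put $\delta=d(z,y)/3$ and $W=B(z,\delta)$. We choose $x_k\in X_u\cap W$ and $n_1<n_2<\cdots$ such that
$$f^{n_k}x_k\in B(y,\delta),\qquad f^{n_k}z\in W,\qquad f^{n_k}x_j\in W\quad(j\neq k).$$
At stage $k$, the set $U=W\cap\bigcap_{j<k}f^{-n_j}W$ is an open neighborhood of $z$. The integers $n$ such that $f^nU$ meets $B(y,\delta)$ and $f^n$ maps $z,x_1,\dots,x_{k-1}$ into $W$ form a member of $u$. Take $n_k$ among them, and take $x_k\in X_u\cap U\cap f^{-n_k}B(y,\delta)$. The sequence $(x_k)$ is $\delta$-exposed, so Lemma \ref{exposed} applies.

\emph{Step 2: $2^f$ has a Cantor scrambled set.} It is enough to find pairs $(z_k,y_k)\in X_u^2$ converging to a point of $X_u^2$, with the $y_k$ pairwise distinct and $y_k\in H(z_k)\setminus\{z_k\}$. Indeed, for given $k$ and $\eps$, the integers $n$ such that, for all $j\leq k$, the set $f^nB(z_j,\eps)$ meets $B(y_j,\eps/2)$ and $d(f^ny_j,y_j)<\eps/2$, form a member of $u$. Since $X_u$ is dense, Lemma \ref{rigid} then applies with $w=u$.

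If the pair $(z,y)$ in the statement can be chosen with $y$ not periodic, we take $(z_k,y_k)=(f^{t_k}z,f^{t_k}y)$ along a sequence of return times $t_1<t_2<\cdots$ of $(z,y)$. Assume that it cannot. Then, for every $x\in X_u$, all the points of $H(x)\cap X_u$ other than $x$ are periodic. By Lemma \ref{transfer}, if $x$ is periodic, then every point of $D(x)$ is periodic and its orbit meets $H(x)$.

Now fix a pair $(z,y)$ as in the statement. The point $y$ is periodic, say of period $N$. As $z\in D(y)$, the point $z$ is periodic too. So $D(z)$ consists of periodic orbits, each of which meets $H(z)$.

We claim that $D(z)$ is infinite. Since $N\N\in u$, there are $z_i\to z$ and $n_i>0$ with $f^{Nn_i}z_i\to y$. Let $0<\eps<d(z,y)$. For large $i$, let $c_i$ be the first point of the forward $f^N$-orbit of $z_i$ that lies in $B(y,\eps)$. A limit point $c$ of $(c_i)$ belongs to $D(z)$ and satisfies $d(c,y)\leq\eps\leq d(f^{-N}c,y)$. Hence $c\neq y$. As $\eps$ is arbitrary, the claim follows.

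Thus $H(z)$ is an infinite compact set of periodic points, and so it lies in $X_u$. Take $z_k=z$, and let $(y_k)$ be a convergent sequence of distinct points of $H(z)\setminus\{z\}$.
\end{proof}

\begin{lem}\label{twins}
Let $\delta>0$, $0<n_1<n_2<\cdots$, and let $b_k,b_k'\in X$ satisfy $ub_k=ub_k'$ and $d(b_k,b_k')\geq\delta$. Assume that
$$d\bigl(b_k,\ f^{n_k-n_j}\{b_j,b_j'\}\bigr)\geq\delta\qquad\text{whenever }j\neq k .$$
Then $f$ is wild.
\end{lem}

\begin{proof}
Put $y_k=f^{-n_k}b_k$ and $y_k'=f^{-n_k}b_k'$. The sequence $(y_k)$ is $\delta$-exposed, so $2^f$ is not tame. Passing to a subsequence, assume that $y_k\to y$ and $y_k'\to y'$. Let $A=\{y,y'\}\cup\{y_k':k\geq1\}$. Letting $j\to\infty$ in the hypothesis gives $d(b_k,f^{n_k}\{y,y'\})\geq\delta$. So $\rho_k(n_k)\geq\delta$ in Lemma \ref{toggle}, which gives (b). Condition (a) holds because $uy_j=uy_j'$ for every $j$.
\end{proof}

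\begin{proof}[Proof of Theorem \ref{structure}]
Assertion (i) is Lemma \ref{notap}.

(ii) Let $Q$ be the regionally proximal relation. It consists of the pairs $(a,b)$ for which there are $a_i\to a$, $b_i\to b$ and $n_i\in\Z$ with $d(f^{n_i}a_i,f^{n_i}b_i)\to0$. It is closed and invariant, and it contains all proximal pairs.

Let $(a,b)\in Q$. Then $(ua,ub)\in Q$, so there are $a_i\to ua$, $b_i\to ub$ and $n_i\in\Z$ such that $f^{n_i}a_i$ and $f^{n_i}b_i$ have a common limit $c$. Apply Lemma \ref{transfer} to both sequences with the same $p$. We get a point $qc\in X_u\cap H(ua)\cap H(ub)$, and Lemma \ref{Hwild} gives $ua=qc=ub$. Conversely, a pair with $ua=ub$ is proximal. So $Q$ is the proximal relation and equals $\{(a,b):ua=ub\}$. In particular it is a closed invariant equivalence relation. Let $\pi:(X,f)\to(Z,g)$ be the quotient map.

If $g$ were not equicontinuous, there would be $(a_i,b_i)\to(a,b)\in Q$ and $n_i\in\Z$ with $(f^{n_i}a_i,f^{n_i}b_i)\to(a',b')\notin Q$. Since $(a,b)$ is proximal, for each $\eps>0$ there is $m$ with $d(f^ma_i,f^mb_i)<\eps$ for all large $i$. Applying $f^{m-n_i}$ to the pairs $(f^{n_i}a_i,f^{n_i}b_i)$ shows that $(a',b')\in Q$, a contradiction.

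Let $p\in L\cup\bar L$ and $(a,b)\in Q$. The pair $(pa,pb)$ is almost periodic in $X\times X$. It is also proximal, since it lies in $Q$. Hence $pa=pb$, so $p$ is constant on every fiber. Moreover, an idempotent acts on $Z$ as the identity, so it maps every fiber into itself.

Suppose that a fiber $F$ has at least three points. Write $uF=\{c\}$ and $\bar uF=\{c'\}$, and choose $b\in F\setminus\{c,c'\}$. Put $2\delta=d(b,\{c,c'\})$. Apply Lemma \ref{diff} to the point $(b,c)$ of $X\times X$, with the maximum metric and $\eps=\delta$. For $j\neq k$, the points $f^{n_k-n_j}b$ and $f^{n_k-n_j}c$ lie within $\delta$ of $\{c,c'\}$. Lemma \ref{twins}, with $b_k=b$ and $b_k'=c$, shows that $f$ is wild. This contradiction proves (ii).

(iii) The image of $L$ in $G$ is closed and invariant under $[1]$, so it is all of $G$. Choose $p\in L$ with image $t$, and an idempotent $v\in L$ with $vx=x$. Then $vp\in L$ has image $t$ and maps both points of $\pi^{-1}(z)$ to $x$. This gives a sequence $m_i\to+\infty$. The same argument in $\bar L$ gives $m_i\to-\infty$.
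\end{proof}

\begin{cor}\label{dichotomy}
Assume that $f$ is distal or that $X$ is locally connected. Then either $f$ and $2^f$ are equicontinuous, or $2^f$ has a Cantor scrambled set and is not tame.
\end{cor}

\begin{proof}
Suppose that $f$ is not wild. It suffices to show that the map $\pi$ of Theorem \ref{structure} has no cut. This is clear if $f$ is distal.

Let $X$ be locally connected and let $F=\{b,c\}$ be a cut over $z$. Take disjoint open neighborhoods $V$ and $V'$ of $b$ and $c$, and $\eta>0$ with $\pi^{-1}B(z,2\eta)\subset V\cup V'$. Let $W\subset\pi^{-1}B(z,\eta)$ be a connected neighborhood of $b$. By Theorem \ref{structure}(iii) there is $m$ such that $f^mF\subset W$ and $g^m$ is $\eta$-close to the identity. Then $f^{-m}W$ is a connected subset of $V\cup V'$ containing $b$ and $c$, which is impossible.
\end{proof}

\begin{rem}
If $f$ is distal and not equicontinuous, the proof of Theorem \ref{structure} shows that the hypothesis of Lemma \ref{Hwild} holds. So the scrambled set can be taken to consist of recurrent points, as in the pointwise periodic case \cite{Nag}.
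\end{rem}

\section{\bf Li-Yorke chaos for $2^f$}

In this section we determine exactly when $2^f$ is Li-Yorke chaotic.

\begin{thm}\label{thmLY}
Let $f$ be a homeomorphism of a compact metric space. The following are equivalent:
\begin{itemize}
\item[(1)] $2^f$ has no Li-Yorke pair;
\item[(2)] $2^f$ is not Li-Yorke chaotic;
\item[(3)] $2^f$ has no Cantor scrambled set;
\item[(4)] $f$ is an odd split extension of an equicontinuous system.
\end{itemize}
In (4) one can take the quotient of $X$ by the proximal relation.
\end{thm}

In the two lemmas below, $f$ is not wild and $\pi$ is the map of Theorem \ref{structure}. We consider the following condition:
\begin{itemize}
\item[(N)] $\operatorname{diam}f^{n_k}F\to0$ for every cut $F$ and every small sequence $(n_k)$ of nonzero integers.
\end{itemize}

\begin{lem}\label{reccut}
If {\rm(N)} fails, then $2^f$ has a Cantor scrambled set.
\end{lem}

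\begin{proof}
No point of a cut is periodic. Indeed, the two points have the same image under $u$, so they lie in the same minimal set, and $u$ fixes periodic points.

If (N) fails, upper semicontinuity gives a cut $F$ and nonzero integers $n_k$ with $f^{n_k}F\to F$. Let $\mathcal Y$ be the orbit closure of $F$ in $2^X$. Its elements are subsets of fibers. The restriction of $2^f$ to $\mathcal Y$ has no wandering points, so its forward recurrent points are dense in $\mathcal Y$. Those which are close to $F$ are cuts. We may therefore assume that $F=\{z,y\}$ is forward recurrent.

Let $w\in\N^*$ be an idempotent with $w\circ F=F$. Then $w$ permutes $F$, and being idempotent it fixes $z$ and $y$. Take $t_1<t_2<\cdots$ with $(z_k,y_k):=(f^{t_k}z,f^{t_k}y)\to(z,y)$. The points $y_k$ are distinct, and $uz_k=uy_k$ for all $k$. So Lemma \ref{rigid} applies with $z_j'=z_j$.
\end{proof}

\begin{lem}\label{odd}
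If {\rm(N)} holds, then $\pi$ is odd.
\end{lem}

\begin{proof}
\emph{Claim.} Let $F_k\to F$ be cuts, let $x_k\in F_k$, and let $(n_k)$ be small. There is no $c\in F$ such that $f^{n_k}F\to\{c\}$ and $f^{-n_k}x_k\to c$.

Suppose that there is such a $c$, and write $F=\{b,c\}$. For fixed $k$, Theorem \ref{structure}(iii) gives a small sequence $m_i\to-\infty$ with
$$f^{m_i}(f^{-n_k}F_k)\to\{f^{-n_k}x_k\}.$$
By upper semicontinuity, $f^{-m_i}(f^{n_k}F)$ lies in any given neighborhood of the fiber $f^{n_k}F$ for large $i$. Put $s_k=n_k-m_i$, with $i$ large enough in terms of $k$. We obtain a small sequence $0<s_1<s_2<\cdots$ such that
$$f^{s_k}F\to\{c\}\qquad\text{and}\qquad f^{-s_k}F_k\to\{c\}.$$
Let $\delta=d(b,c)/3$ and $V=B(c,\delta)$. After discarding finitely many terms, we have $f^{s_k}F\subset V$, $f^{-s_k}F_k\subset V$, and $F_k=\{b_k,b_k'\}$ with $b_k\in B(b,\delta)$ and $b_k'\in V$. For fixed $j$, as $k\to\infty$,
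$$\pi(f^{s_k-s_j}F_j)\to\pi(f^{-s_j}F_j),\qquad \pi(f^{s_j-s_k}F_k)\to\pi(f^{s_j}F).$$
Hence $f^{s_k-s_j}F_j$ and $f^{s_j-s_k}F_k$ both lie in $V$ for large $k$. Passing to a subsequence, we get $f^{s_k-s_j}F_j\subset V$ for all $j\neq k$. By Lemma \ref{twins}, $f$ is wild. This contradiction proves the claim.

Now let $F,F_k,F_k',x_k,y_k,n_k$ be as in the definition of oddness. All the limit points of $f^{n_k}x_k$ and $f^{-n_k}y_k$ lie in $F$. So if oddness fails, then along a subsequence both sequences converge to the same point $c\in F$. By (N) we may also assume that $f^{n_k}F\to\{c_+\}$ and $f^{-n_k}F\to\{c_-\}$, with $c_\pm\in F$. The claim for $(n_k)$ and $(y_k)$ gives $c_+\neq c$. The claim for $(-n_k)$ and $(x_k)$ gives $c_-\neq c$. The claim for $(n_k)$ and a constant sequence in $F$ gives $c_+\neq c_-$. This is impossible, since $F$ has two points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLY}]
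The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are trivial. If (3) holds, then $f$ is not wild, and (4) follows from Theorem \ref{structure} and Lemmas \ref{reccut} and \ref{odd}.

Assume (4), and suppose that $(A,B)$ is a Li-Yorke pair of $2^f$. Since $2^g$ is an isometry, $\pi A=\pi B$. After exchanging $A$ and $B$ if necessary, there are $\delta>0$, $n_1<n_2<\cdots$ and $b_k\in f^{n_k}A$ with $d(b_k,f^{n_k}B)\geq\delta$. Choose $b_k'\in f^{n_k}B$ in the fiber of $b_k$. Passing to a subsequence, assume that $b_k\to b$, $b_k'\to b'$, and that $[n_k]$ converges in $G$. Then the cuts $\{b_k,b_k'\}$ converge to the cut $\{b,b'\}$, and $s_k=n_{k+1}-n_k$ is a small sequence of nonzero integers. We have
$$f^{s_k}b_k'\in f^{n_{k+1}}B,\qquad f^{-s_k}b_{k+1}'\in f^{n_k}B .$$
So these two points are at distance at least $\delta$ from $b_{k+1}$ and from $b_k$, respectively. The sets $\{f^{s_k}b_k',f^{-s_k}b_{k+1}'\}$ therefore stay away from $b$, which contradicts oddness.
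\end{proof}

\section{\bf Tameness and nullness of $2^f$}

In this section we characterize the tame hyperspace systems, and we answer (Q1).

\begin{thm}\label{thmtame}
Let $f$ be a homeomorphism of a compact metric space. The following are equivalent:
\begin{itemize}
\item[(1)] $2^f$ is tame;
\item[(2)] $2^f$ is null;
\item[(3)] $f$ is a linear split extension of an equicontinuous system.
\end{itemize}
In (3) one can take the quotient of $X$ by the proximal relation. Moreover, if these conditions hold, then $2^f$ has no Li-Yorke pair.
\end{thm}

In the three lemmas below $2^f$ is tame. Thus $f$ is not wild, and we let $\pi$ be the map of Theorem \ref{structure}.

\begin{lem}\label{stable}
Let $(n_k)$ be small, and let $b\in X$ satisfy $f^{n_k}b\to b$. If $x_k\to b$, then $f^{n_k}x_k\to b$.
\end{lem}

\begin{proof}
Otherwise $b$ belongs to a cut $\{b,c\}$, and $f^{n_k}x_k\to c$ along a subsequence. We make two modifications, each using Theorem \ref{structure}(iii) with $t=0$.

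First, replace $x_k$ by an iterate $f^mx_k$ whose whole fiber is very close to $x_k$. If $F_k$ denotes the fiber of the new point $x_k$, we can arrange that
$$F_k\to\{b\},\qquad f^{n_k}F_k\to\{c\}.$$
Second, replace $n_k$ by $n_k+m$, where $m$ is large and positive, $[m]$ is very close to $0$, and $f^mb$ is very close to $b$. By upper semicontinuity we can do so while keeping $(n_k)$ small, $f^{n_k}b\to b$ and $f^{n_k}F_k\to\{c\}$. So we may assume that $n_1<n_2<\cdots$.

Put $\delta=d(b,c)/3$. Discard finitely many terms so that $F_k$ and $f^{n_k}b$ lie in $B(b,\delta)$, and $f^{n_k}x_k\in B(c,\delta)$, for all $k$. For fixed $j$, as $k\to\infty$, the points $f^{n_k}x_j$ accumulate only in $F_j$, and $f^{n_j}x_k\to f^{n_j}b$. After passing to a subsequence, we thus have $f^{n_k}x_j\in B(b,\delta)$ for all $j\neq k$. Then $(x_k)$ is $\delta$-exposed, which contradicts Lemma \ref{exposed}(i).
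\end{proof}

\begin{lem}\label{opposite}
Let $F=\{b,c\}$ be a cut and let $(n_k)$ be small. If $f^{n_k}F\to\{c\}$, then $f^{-n_k}b\to b$.
\end{lem}

\begin{proof}
Otherwise $x_k=f^{-n_k}b$ tends to $c$ along a subsequence. Lemma \ref{stable} at the point $c$ gives $b=f^{n_k}x_k\to c$, which is absurd.
\end{proof}

The next lemma turns this order structure into a linear form, in the spirit of H\"older's theorem on ordered groups.

\begin{lem}\label{halfspace}
Let $F=\{b^+,b^-\}$ be a cut over $z$, and let $V^\pm$ be open neighborhoods of $b^\pm$ with disjoint closures. There is a local character $\chi$, not identically zero near $0$, with the following properties.
\begin{itemize}
\item[(i)] For $t\in G$ near $0$, the fiber $\pi^{-1}(tz)$ meets $V^\pm$ if and only if $\pm\chi(t)\geq0$.
\item[(ii)] If $n\neq0$ and $[n]$ is close enough to $0$, then $\chi([n])\neq0$.
\end{itemize}
\end{lem}

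\begin{proof}
Let $C^\pm$ be the closed set of those $t\in G$ for which $\pi^{-1}(tz)$ meets $\overline{V^\pm}$. For $t$ near $0$ this fiber lies in $V^+\cup V^-$. In particular $C^+\cup C^-$ is a neighborhood of $0$. By Theorem \ref{structure}(iii) there is a small sequence $(m_i)$ with $f^{m_i}F\to\{b^-\}$. So $C^+$ is not a neighborhood of $0$.

\emph{Step 1: near $0$, $C^+$ is closed under addition and $C^-=-C^+$.} We use the following observation. If $t_k\in C^+$ and $t_k\to0$, then there are points $y_k\in\pi^{-1}(t_kz)$ tending to $b^+$. By Theorem \ref{structure}(iii), we can then find integers $n_k$ with $f^{n_k}F\to\{b^+\}$ and with $[n_k]$ as close to $t_k$ as we wish.

Suppose that $s_k,t_k\in C^+$ tend to $0$ and that $s_k+t_k\notin C^+$. Since $C^+$ is closed, we can choose a small sequence $(n_k)$ as above with $s_k+[n_k]\notin C^+$. Take $x_k\in\pi^{-1}(s_kz)$ tending to $b^+$. By Lemma \ref{stable}, $f^{n_k}x_k\to b^+$. So $s_k+[n_k]\in C^+$ for large $k$, a contradiction.

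Suppose that $t_k\in C^+$ tends to $0$ and that $-t_k\notin C^-$. Choose a small sequence $(n_k)$ as above with $[-n_k]\notin C^-$. By Lemma \ref{opposite}, $f^{-n_k}b^-\to b^-$, again a contradiction. The same holds with the signs exchanged.

Consequently there is a symmetric open neighborhood $N$ of $0$ such that
$$N\subset C^+\cup C^-,\qquad C^-\cap N=-(C^+\cap N),$$
and $s+t\in C^+$ for all $s,t\in C^+\cap N$.

\emph{Step 2: $C^+$ is a half-space near $0$.} By Pontryagin duality, $N$ contains a closed subgroup $K$ with $G/K\cong\T^e\times\Lambda$, where $\Lambda$ is finite. The set $K\cap C^+$ contains $0$ and is a closed subsemigroup of a compact group, so it is a subgroup. Since $K\subset C^+\cup(-C^+)$, it follows that $K\subset C^+$. Hence $t+K\subset C^+$ for all $t\in C^+\cap N$.

Let $B\subset\R^e$ be an open ball about $0$, viewed as a neighborhood of $0$ in $G/K$, and so small that its preimage in $G$ lies in $N$. In this preimage, $C^+$ is the preimage of a relatively closed set $P\subsetneq B$. We have $P\cup(-P)=B$ and $(P+P)\cap B\subset P$.

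If $v\in P$ and $m\geq1$, then $v/m\in P$. Indeed, otherwise $-v/m\in P$, and adding this vector $m-1$ times to $v$ gives $v/m\in P$ after all. So $P$ contains every nonnegative rational multiple of $v$ lying in $B$, and then every nonnegative real multiple lying in $B$. Thus $P=B\cap\widehat P$ for a closed convex cone $\widehat P\neq\R^e$ with $\widehat P\cup(-\widehat P)=\R^e$. Such a cone lies in a half-space $\{\ell\geq0\}$, where $\ell$ is a nonzero linear form. It contains $\{\ell>0\}$, because this set misses $-\widehat P$. Hence $\widehat P=\{\ell\geq0\}$.

Let $\xi_1,\dots,\xi_e$ be the coordinates of the map $G\to\T^e$. Then $\chi=\ell(\langle\xi_1\rangle,\dots,\langle\xi_e\rangle)$ satisfies (i).

\emph{Step 3: proof of} (ii). Let $\theta\in\R^e$ represent the image of $[1]$ in $\T^e$. Its multiples are dense in $\T^e$, so $m\cdot\theta$ is irrational for every nonzero $m\in\Z^e$. If (ii) fails, there are integers $n_k\neq0$ and vectors $v_k\in n_k\theta+\Z^e$ with $v_k\to0$ and $\ell(v_k)=0$. These vectors are nonzero. Let $W\subset\ker\ell$ be their real span, and let $\Gamma\subset\Z\theta+\Z^e$ be the group they generate.

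The group $\Gamma$ is finitely generated and not discrete, so its rank exceeds $\dim W$. Since $\Gamma/(\Gamma\cap\Z^e)$ is cyclic, $\Gamma\cap\Z^e$ has rank at least $\dim W$, and therefore spans $W$. So $W$ is a proper rational subspace, and some nonzero $m\in\Z^e$ is orthogonal to it. Then $n_1\,m\cdot\theta\in\Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtame}]
We have already recalled that (2) implies (1).

Assume (1). Let $F=\{b^+,b^-\}$ be a cut, and let $\chi$ be given by Lemma \ref{halfspace}. Let $(n_k)$ be a small sequence of nonzero integers. Then $\chi([n_k])\neq0$ for large $k$. Along a subsequence on which $\pm\chi([n_k])>0$, the fiber $f^{n_k}F$ eventually misses $V^\mp$, so it tends to $\{b^\pm\}$. By Lemma \ref{stable}, along this subsequence $f^{n_k}x_k\to b^\pm$ whenever $x_k\to b^\pm$. Terms with $n_k=0$ cause no difficulty, so $\pi$ is linear and (3) holds. We have also verified condition (N). By Lemma \ref{odd} and Theorem \ref{thmLY}, $2^f$ has no Li-Yorke pair.

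Finally assume (3), and suppose that $2^f$ is not null. By Lemma \ref{exposed}(ii), for some $\delta>0$ there are arbitrarily long lists $(x_i)$ that are $\delta$-exposed at times $(n_i)$. The space $X\times G$ is compact, so a long list contains two indices $i\neq j$ for which $(f^{n_i}x_i,[n_i])$ and $(f^{n_j}x_j,[n_j])$ are very close. Put $a=f^{n_i}x_i$, $a'=f^{n_j}x_j$ and $s=n_j-n_i$. Then $d(f^sa,a')\geq\delta$ and $d(f^{-s}a',a)\geq\delta$.

In this way we obtain sequences $(a_k)$ and $(a_k')$ with a common limit $b$, and a small sequence $(s_k)$, such that both $f^{s_k}a_k$ and $f^{-s_k}a_k'$ stay away from $b$. Their limit points lie in the fiber of $b$, so this fiber is a cut. Let $\chi$ be its local character. For large $k$ we have $\chi([-s_k])=-\chi([s_k])$. By linearity, along a subsequence either $f^{s_k}a_k\to b$ or $f^{-s_k}a_k'\to b$. This contradiction proves (2).
\end{proof}

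\section{\bf Minimal subshifts and examples}

In this section we list the minimal subshifts whose hyperspace is tame, and we answer (Q2) and (Q3).

Let $g$ be a minimal rotation of $Z=\T\times\Z/m\Z$, and let $E\subset Z$ be finite and nonempty. Replace each point $z$ of $\bigcup_{n\in\Z}g^nE$ by two adjacent points $z^-<z^+$, and give each of the $m$ split circles its order topology. The rotation lifts to the resulting space $X_E$. We call this system a \emph{split rotation}. The Sturmian subshifts are the case $m=|E|=1$. See \cite{GM} for such circularly ordered systems, and for their nullness.

\begin{thm}\label{subshift}
Let $(X,f)$ be an infinite minimal subshift. Then $2^f$ is tame if and only if $(X,f)$ is conjugate to a split rotation.
\end{thm}

\begin{proof}
The map $X_E\to Z$ is a linear split extension, with $\chi$ given by the circle coordinate. So a split rotation has a tame hyperspace.

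Conversely, let $2^f$ be tame and let $\pi:X\to Z$ be the map of Theorem \ref{structure}. As $Z$ is minimal, we identify it with $G$. If $z$ lies under a cut, call a local character satisfying Lemma \ref{halfspace}(i) a \emph{normal} at $z$. Near $0$, a normal is unique up to a nonzero factor, and it does not depend on the choice of $V^\pm$. A normal $\chi$ at $z$ is also a normal at $z+[n]$ for every $n$. It is also a normal at $z+s$, when $s$ is near $0$ and $\chi(s)=0$.

\emph{All normals are proportional near $0$.} Let $\chi_1$ and $\chi_2$ be normals at $z_1$ and $z_2$. Near $0$ they are nonzero linear forms in the coordinates of a common Lie quotient of $G$. If they are not proportional, then $(\chi_1,\chi_2)$ maps every neighborhood of $0$ onto a neighborhood of $0$ in $\R^2$. Choose $n$ such that $t=z_2+[n]-z_1$ is very close to $0$. Then choose $s$ near $0$ with $\chi_1(s)=0$ and $\chi_2(s-t)=0$. Both $\chi_1$ and $\chi_2$ are normals at the point
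$$z_1+s=z_2+(s-t)+[n],$$
which is a contradiction.

For $z\in Z$, let $S(z)$ be the set of symbols that the points of $\pi^{-1}(z)$ have at coordinate $0$. Let $E=\{z:|S(z)|=2\}$. This set is compact, and its orbit is the set of points under cuts. It is nonempty, since an infinite subshift is not equicontinuous. Let $\chi$ be the common normal. The function $S$ is locally constant outside $E$. For $z\in E$ and $t$ near $0$, the set $S(z+t)$ depends only on whether $\chi(t)$ is positive, negative or zero, and $z+t\in E$ exactly when $\chi(t)=0$. In particular $E$ is nowhere dense. By compactness of $Z$, there is a neighborhood $N$ of $0$ such that
$$S(z+s)=S(z)\qquad\text{for all }z\in Z\text{ and all }s\in N\text{ with }\chi(s)=0 .$$
By Baire's theorem some $z$ lies outside the orbit of $E$. For $s$ as above, the fibers over $z$ and $z+s$ then consist of the same single sequence, so $s=0$.

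Thus $\chi$ is injective near $0$. In the notation of the proof of Lemma \ref{halfspace}, this forces $K$ to be finite and $e=1$. Hence $G$ is a one-dimensional monothetic compact Lie group, that is, $G\cong\T\times\Z/m\Z$. The set $E$ is discrete, hence finite. By Lemma \ref{halfspace}(i), the two points of each cut are the limits of the nearby fibers from the left and from the right. This defines a continuous equivariant bijection $X_E\to X$.
\end{proof}

\begin{exe}
By Theorems \ref{subshift} and \ref{thmtame}, the hyperspace of a Sturmian subshift is null and has no Li-Yorke pair. It is not equicontinuous. So the dichotomy of Corollary \ref{dichotomy} does not hold for all homeomorphisms.
\end{exe}

\begin{exe}
Let $f$ be the product of two Sturmian subshifts with angles $\alpha$ and $\beta$, where $1,\alpha,\beta$ are rationally independent. It is minimal, and it is null as a product of null systems. The product of two cuts consists of four pairwise asymptotic points. By Theorem \ref{structure}, $2^f$ is Li-Yorke chaotic and not tame. This answers both forms of (Q3) in the negative.
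\end{exe}

\begin{exe}
Write each nonzero $2$-adic integer as $t=2^kw$, with $w$ a unit. Define $\sigma_1(t)\in\{1,-1\}$ by $\sigma_1(t)\equiv w\pmod4$, and put $\sigma_2(t)=(-1)^k$. For $i=1,2$ let
$$X_i=\{(z,x)\in\Z_2\times\{1,-1\}^{\Z}:\ x_n=\sigma_i(z+n)\text{ whenever }z+n\neq0\}.$$
Let $f_i$ add $1$ to $z$ and shift $x$. These are the usual models of the regular paperfolding subshift and of the period doubling subshift.

The projection to $\Z_2$ is a split extension. Its cuts lie over the integers, and the two points over $m$ differ only at the coordinate $-m$. So the cuts are asymptotic pairs, and the projection is the quotient by the proximal relation. Moreover, a sequence of cuts converging to a cut is eventually constant. If $F$ is the cut over $m$ and $n\neq0$, then both points of $f_i^nF$ have the symbol $\sigma_i(n)$ at the coordinate $-m$.

Since $\sigma_1(-n)=-\sigma_1(n)$ and $\sigma_2(-n)=\sigma_2(n)$, the first extension is odd and the second is not. Hence $2^{f_1}$ has no Li-Yorke pair, while $2^{f_2}$ has a Cantor scrambled set.

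Neither extension is linear. Indeed, every local character of $\Z_2$ vanishes near $0$, so linearity would give $f_i^{2^k}F\to F$, whereas $F$ is an asymptotic pair. Therefore $2^{f_1}$ is not tame. It has zero entropy, because positive entropy implies Li-Yorke chaos \cite{BGKM}. This answers (Q2) in the negative. Other counterexamples to (Q2) are given by any distal homeomorphism that is not equicontinuous, by Corollary \ref{dichotomy} and the zero entropy theorem of Naghmouchi \cite[Theorem 2.1]{Nag}.
\end{exe}

\end{document}
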